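\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\def\S{{\cal S}}
\def\B{{\cal B}}
\def\I{{\cal I}}
\def\A{{\cal A}}
\def\eps{\varepsilon}
\def\conv{{\rm conv}}
\def\cconv{{\rm conv}_c}
\def\per{{\rm per}}

\begin{document}
\title{Contractions of Ball-Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the perimeter of an intersection of congruent disks under
contractions of their centers. Alexander conjectured that it never decreases.
For centers of diameter $D$ and disks of radius $r$, the classical inequality
for convex hulls gives this up to an error of order $D^3/r^2$, the first order
at which the curvature of the disks matters. We prove the conjecture at this
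order: for any number of disks and any contraction, the loss is at most
$CD^{3+1/7}/r^{2+1/7}$, with $C$ an absolute constant. The main step is an
exact inequality, obtained by following the $c$-hull along linear parameter
systems, which is the conjecture in the limit of flat configurations. An
extremal argument reduces the general case to this one. The conjecture with no
error term remains open.
\end{abstract}

\section{Introduction and preliminaries}

For $A\subset\R^2$ write $A^c=\bigcap_{x\in A}B(x,1)$. Sets of this form make
up the class $\S_2$ of planar ball-bodies, and $\cconv(A)=A^{cc}$ is the
$c$-hull of $A$. For a finite set $A$ of diameter at most $1$ put
\[ F(A)=\per(\cconv(A)). \]
Since $\cconv(A)-A^c=B(0,1)$ (see \cite{AF}), we have $\per(A^c)=2\pi-F(A)$.
The $c$-hull is a disk-polygon, so $F(A)$ is the sum of
$\phi(d)=2\arcsin(d/2)$ over the distances $d$ between its consecutive
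vertices. In particular, if $A$ has diameter $D$ then
\begin{equation}\label{eq:crude}
\per(\conv A)\le F(A)\le \per(\conv A)+CD^3 .
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants.

A configuration $Q=(q_i)$ is a \emph{contraction} of $P=(p_i)$ if
$|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. Alexander \cite{Al} conjectured in 1985
that contracting the centers of congruent disks cannot decrease the perimeter
of their intersection; in our notation, $F(Q)\le F(P)$. This would sharpen the
theorem of Bezdek and Connelly \cite{BC} on the area of the intersection. The
conjecture is known for four disks and for continuous contractions \cite{BCC},
and for uniform contractions \cite{Be}. For a fixed contraction it holds once
the radius exceeds a threshold depending on that contraction \cite{Go1}. See
\cite{BLN} for a survey, and \cite{ABPR} for recent progress on volumes.

The perimeter of the usual convex hull does not increase under contractions
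\cite{Su,Al,CP}. By \eqref{eq:crude}, Alexander's inequality therefore holds
up to an error of order $D^3/r^2$. We do not prove the conjecture, but we
remove this error term, uniformly in the number of disks and in the
contraction.

\begin{thm}\label{thm:main}
Let $Q$ be a contraction of a finite configuration $P\subset\R^2$ of diameter
$D$, and let $r\ge D$. Then
\[
\per\Big(\bigcap_i B(q_i,r)\Big)\ \ge\
\per\Big(\bigcap_i B(p_i,r)\Big)-C\,\frac{D^3}{r^2}\Big(\frac Dr\Big)^{1/7}.
\]
\end{thm}

Our method comes from Artstein-Avidan and Florentin \cite{AF}, who studied
symmetrizations by moving points linearly and following their $c$-hull. We
instead move the points of $Q$ linearly to those of $P$. We also use two
classical devices: passing to the sum and difference of two configurations, as
in the work of Pogorelov and Minty, and uncrossing a tour. Inflating a point
by its depth is borrowed from the central set method of \cite{Go2,CH}.

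We use Kirszbraun's theorem, that a contraction extends to a $1$-Lipschitz map
$\R^2\to\R^2$, and the following result.

\begin{thm}[Csik\'os and Horv\'ath \cite{CH}]\label{thm:CH}
The perimeter of the convex hull of finitely many disks in $\R^2$, of
arbitrary radii, does not increase when their centers are contracted.
\end{thm}

Section \ref{sec:contr} contains two lemmas on $F$. In Section \ref{sec:lps}
we prove the exact inequality for the flat limit. In Section \ref{sec:ext} we
examine a contraction for which $F(Q)-F(P)$ is maximal, and prove Theorem
\ref{thm:main} by considering the sharp corners of $\cconv(P)$.

\section{Contractions of ball-bodies}\label{sec:contr}

For a configuration $A=(a_i)$ and a probability vector $\mu$, let
$\bar a_\mu=\sum\mu_ia_i$ and $v_\mu=\sum\mu_i|a_i-\bar a_\mu|^2$. Put
$\Psi(v)=1-\sqrt{1-v}$.

\begin{lem}\label{lem:support}
Let $A$ have diameter at most $1$, let $u\in S^1$, and let $x(u)$ be the point
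of $\cconv(A)$ with outer normal $u$. Then
\[ h_{\cconv(A)}(u)=\max_\mu\big\{\iprod{\bar a_\mu}{u}+\Psi(v_\mu)\big\}. \]
Every maximizer satisfies $x(u)=\bar a_\mu+\Psi(v_\mu)u$, and charges only
points on the unit circle centered at $x(u)-u$.
\end{lem}

\begin{proof}
The point $o=x(u)-u$ belongs to $A^c$ and has outer normal $-u$ there. Since
$|\bar a_\mu-o|^2+v_\mu=\sum\mu_i|a_i-o|^2\le1$, we get
$\iprod{\bar a_\mu}{u}+\Psi(v_\mu)\le\iprod{o}{u}+1=\iprod{x(u)}{u}$. Equality
holds exactly when $\mu$ has the two stated properties. Finally, $u$ is a
non-negative combination of those vectors $a_i-o$ which have length $1$, and
normalizing the coefficients gives such a $\mu$.
\end{proof}

Each expression in the maximum is convex in $(a_i)$. Thus $F$ is continuous,
and is \emph{convex along every linear motion of the points}. This is the
perimeter form of \cite[Proposition 3.1]{AF}.

The next lemma is a consequence of the known quadrangle inequality for $\phi$
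(see \cite{BLNP}), whose short proof we include.

\begin{lem}\label{lem:tour}
Let $P$ have diameter at most $1$ and lie on the boundary of $\cconv(P)$. Then
$F(Q)\le F(P)$ for every contraction $Q$ of $P$.
\end{lem}

\begin{proof}
Discard labels until the $q_i$ are the distinct vertices of $\cconv(Q)$. The
remaining $p_i$ cut the boundary of the original $\cconv(P)$ into arcs, and an
arc with chord $d$ has length at least $\phi(d)$. So $F(P)$ is at least the sum
of $\phi(|q_i-q_j|)$ along some tour through $Q$. We show that the cyclic tour
minimizes this sum.

Let $\omega$ parametrize $\partial\cconv(Q)$ by arc length. For $s<t$ write
$d=|\omega(t)-\omega(s)|=2\sin\beta$, and let $a,b$ be the angles between this
chord and the tangents at its ends. The body contains the $c$-hull of the
chord, so $a,b\in[\beta,\pi-\beta]$. For almost every $s$, the function
$\partial_s\phi(d)$ is continuous and piecewise smooth in $t$, and
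\[
\partial_t\partial_s\phi(d)
=\frac{\sin a\sin b-\tan^2\beta\,\cos a\cos b}{d\cos\beta}\ge0 .
\]
Integrating, the $\phi$-sum of two crossing chords is at least that of either
pair of opposite sides of their quadrangle. Hence a crossing may be removed
from a tour without increasing its $\phi$-sum. The Euclidean length drops at
each such step, so we arrive at the cyclic tour.
\end{proof}

\begin{rem}
Let $P$ consist of two points at distance $D$, together with many points on
both boundary arcs of their $c$-hull. Obtain $Q$ by reflecting one arc onto
the other. Then $F(Q)=F(P)$, although the perimeter of the convex hull drops
by about $D^3/24$. Thus at order $D^3$ the term neglected in \eqref{eq:crude}
can use up the entire gain in the classical inequality.
\end{rem}

\section{Linear parameter systems}\label{sec:lps}

For nearly collinear points, unit arcs become parabolas and excess length
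becomes Dirichlet energy. We first state and prove the conjecture in this
setting.

Fix nodes $0=x_0<\dots<x_n=\ell$. Let $W$ be the space of continuous functions
which are affine between the nodes and vanish at $0$ and $\ell$. For $f\in W$
let $\kappa_i(f)=f'(x_i^-)-f'(x_i^+)$, and put
\[ [f,h]=\int_0^\ell f'h'=\sum_{i=1}^{n-1}\kappa_i(f)h(x_i). \]
In particular, $[f,\cdot\,]$ is monotone when $f$ is concave. For
$Z\subseteq\{1,\dots,n-1\}$ let $\Pi_Zf$ be the piecewise affine interpolant
of $f$ at the endpoints and the nodes in $Z$. This is an orthogonal
projection, and we write $[f,h]_Z=[\Pi_Zf,h]$ and $E_Z(f)=[f,f]_Z$. If $f$ is
concave then $\Pi_Zf$ is concave, it increases with $Z$, and
$\kappa_i(\Pi_Zf)\ge\kappa_i(f)$ for $i\in Z$.

Let $\widehat f$ be the least concave majorant of $f$. The \emph{contact set}
of $f$ is the set $Z$ of inner nodes at which $\widehat f=f$, and then
$\widehat f=\Pi_Zf$. Adding a concave function to $f$ can only enlarge its
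contact set.

Fix a concave $g\in W$, positive on $(0,\ell)$. The analogue of the upper
boundary of the $c$-hull of $y\in W$ is $a+g$, where $a=\widehat{y-g}$. Its
energy exceeds that of $g$ by
\[ J(y)=[a,a+2g]. \]

\begin{thm}\label{thm:flat}
Let $y,z\in W$ and $\Xi=\min_Z\{E_Z(y)-E_Z(z)\}$. Then
\[ 2\,\Xi\le J(y)+J(-y)-J(z)-J(-z). \]
\end{thm}

The proof uses four linear parameter systems, which join $\pm z$ to $\pm y$
after suitable perturbations, together with the following lemma.

\begin{lem}\label{lem:lps}
Let $f_t=f+tv$ and let $Z_t$ be its contact set. Then $\widehat{f_t}$ is
continuous and piecewise affine in $t$, with derivative $\Pi_{Z_t}v$.
Consequently, for every $\sigma\in W$,
\begin{equation}\label{eq:side}
\Xi\le\big[\,\widehat{y+\sigma}-\widehat{z+\sigma},\ y+z\,\big].
\end{equation}
The same holds with $y$, $z$ or both replaced by their negatives.
\end{lem}

\begin{proof}
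Each $\widehat{f_t}(x_i)$ is a maximum of finitely many affine functions of
$t$. So $Z_t$ is constant between finitely many times, and there
$\widehat{f_t}=\Pi_{Z_t}f_t$. For $f=z+\sigma$ and $v=y-z$, the derivative of
$[\widehat{f_t},y+z]$ is $E_{Z_t}(y)-E_{Z_t}(z)\ge\Xi$. Integrate over
$[0,1]$, and note that $\Xi$ is unaffected by the changes of sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Put $w_\pm=\pm z-g$, with contact sets $T_\pm$. These are disjoint, because
$\widehat{w_\pm}\ge0$ while $w_++w_-<0$ at inner nodes. Deleting a node which
lies in neither set leaves $J(\pm z)$ unchanged and does not decrease $\Xi$.
It does not increase $J(\pm y)$, since $[a,a+2g]$ is monotone on concave
functions. We may thus assume that $T_+$ and $T_-$ partition the inner nodes.

\medskip\noindent\emph{The perturbations.}
Write $\kappa_i=\kappa_i(g)$. Split $g=g_++g_-$, where $g_\pm\in W$ has kinks
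$\kappa_i$ on $T_\pm$ and no others, and let $\tilde g=g_+-g_-$. For
$i\in T_\pm$ put
\[ \eta_i=(w_\pm-\Pi_{T_\mp}w_\pm)(x_i). \]
The function $\Pi_{T_\mp}w_\pm=-\widehat{w_\mp}-2\Pi_{T_\mp}g$ is convex and
non-positive, whereas $w_\pm\ge0$ on $T_\pm$. So $\eta_i\ge0$, and
$\Pi_{T_\mp}w_\pm$ is a convex minorant of $w_\pm$. It follows that
\begin{equation}\label{eq:lowest}
\Pi_Zw_\pm\ge\Pi_{T_\mp}w_\pm\qquad\text{for every }Z.
\end{equation}
Let $a_\pm=\widehat{\pm y-g}$, and let $d_i=\min_\pm(a_\pm\mp y+g)(x_i)\ge0$
be the depth of the $i$th point. Define $\rho\in W$ by
$\rho(x_i)=\rho_i=\min(d_i,\eta_i)$, and for $s\in[-1,1]$ set
\[
b^\pm_s=\widehat{\pm y+\rho+s\tilde g},\qquad
m_\pm=\widehat{\pm(z-\tilde g)+\rho}.
\]
Denote the contact set of $\pm y+\rho+s\tilde g$ by $Z_s^\pm$. Apply
\eqref{eq:side} to $(\pm y,z)$ with $\sigma=\rho-\tilde g$, and to
$(\pm y,-z)$ with $\sigma=\rho+\tilde g$. The four inequalities add up to
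\begin{equation}\label{eq:four}
4\,\Xi\le\sum_\pm\Big([b^\pm_{-1}+b^\pm_1,\pm y]+[b^\pm_{-1}-b^\pm_1,z]\Big)
-2\sum_\pm[m_\pm,\pm z].
\end{equation}
We estimate the right hand side in terms of
\[
\Phi(Z)=[\tilde g,z]_Z-E_Z(g)
=\sum_\pm\sum_{i\in T_\pm}\kappa_i\,(\Pi_Zw_\pm)(x_i).
\]

\noindent\emph{The terms $m_\pm$.}
We have $z-\tilde g=-w_--2g_+$ and $\Pi_{T_+}g_+=g_+$. So at a node
$i\in T_-$ the function $z-\tilde g$ lies exactly $\eta_i$ below its
interpolant on $T_+$. As $0\le\rho_i\le\eta_i$, the function
$z-\tilde g+\rho$ also lies below its interpolant on $T_+$. Hence $m_+$ has no
kinks outside $T_+$. The function $\Pi_{T_+}z=\widehat{w_+}+\Pi_{T_+}g$ is
concave, has kinks at least $\kappa_i$ on $T_+$, and has energy
$J(z)+E_{T_+}(g)$. Therefore
$[m_+,z]=[m_+,\Pi_{T_+}z]\ge[z-\tilde g+\rho,\Pi_{T_+}z]$. With the symmetric
argument for $m_-$, this gives
\begin{equation}\label{eq:target}
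[m_\pm,\pm z]\ge J(\pm z)-\Phi(T_\pm)+\sum_{i\in T_\pm}\kappa_i\rho_i .
\end{equation}

\noindent\emph{The terms $b_s^\pm$.}
Consider the sign $+$ and omit it from $a_+$, $b_s^+$ and $Z_s^+$. The
function $f=y-g+\rho$ satisfies $\widehat f=a$, and
\[ y+\rho+s\tilde g=f+(1+s)g_++(1-s)g_- . \]
So $Z_s$ contains the contact set of $f$, which includes all kinks of $a$.
Hence $[b_{\pm1},a]=[a+2g_\pm,a]$. Also $Z_s$ contains the contact set $Y_s$
of $f+(1+s)g_+$. By Lemma \ref{lem:lps},
\[
[b_1-a,g]=\int_{-1}^1[g_+,g]_{Y_s}\,ds\le\int_{-1}^1[g_+,g]_{Z_s}\,ds ,
\]
and likewise $[b_{-1}-a,g]\le\int_{-1}^1[g_-,g]_{Z_s}\,ds$. Since $y\le a+g$,
we obtain
\[
[b_{-1}+b_1,y]\le[b_{-1}+b_1,a+g]\le2J(y)+\int_{-1}^1E_{Z_s}(g)\,ds .
\]
Lemma \ref{lem:lps} also gives
$[b_{-1}-b_1,z]=-\int_{-1}^1[\tilde g,z]_{Z_s}\,ds$. The same applies to $-y$,
so
\begin{equation}\label{eq:source}
[b^\pm_{-1}+b^\pm_1,\pm y]+[b^\pm_{-1}-b^\pm_1,z]
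\le2J(\pm y)-\int_{-1}^1\Phi(Z^\pm_s)\,ds .
\end{equation}

\noindent\emph{Conclusion.}
By \eqref{eq:four}, \eqref{eq:target} and \eqref{eq:source}, it suffices to
show that for each $s$
\[
\Phi(Z_s^+)+\Phi(Z_s^-)-\Phi(T_+)-\Phi(T_-)+\sum_i\kappa_i\rho_i\ge0 .
\]
For $i\in T_+$ the coefficient of $\kappa_i$ is
\[
\big(\Pi_{Z_s^+}w_++\Pi_{Z_s^-}w_+-w_+-\Pi_{T_-}w_+\big)(x_i)+\rho_i .
\]
If $\rho_i=\eta_i$, this is non-negative by \eqref{eq:lowest}. If
$\rho_i=d_i$, then $i$ is a contact node of $y-g+\rho$ or of $-y-g+\rho$, so
$i\in Z_s^+\cup Z_s^-$. One of the first two terms then equals $w_+(x_i)$, and
\eqref{eq:lowest} applies to the other. The case $i\in T_-$ is symmetric.
\end{proof}

\subsection{Flat configurations}

Call $A=(a_0,\dots,a_n)$ \emph{$\eps$-flat} if, in suitable coordinates,
$a_0=(0,0)$ and $a_n=(d,0)$ with $d\le\eps$, and every $a_i=(s_i,y_i)$
satisfies $|y_i|\le\eps\min(s_i,d-s_i)$. For such configurations Theorem
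\ref{thm:flat} has the following consequence. The proof is a Taylor expansion,
and is given in the appendix.

\begin{prop}\label{prop:flat}
Let $\eps\le1/10$. If $Q$ is a contraction of $P$ and both are $\eps$-flat,
then $F(Q)\le F(P)+C\eps^4|p_0-p_n|$.
\end{prop}

\section{Extremal contractions and the class $\S_2$}\label{sec:ext}

Fix $N$ and a sufficiently small $\delta>0$. Among pairs $(P,Q)$ with at most
$N$ labels, in which $Q$ is a contraction of $P$ and $P$ has diameter at most
$\delta$, the difference $F(Q)-F(P)$ attains a maximum $V$. Assume $V>0$, and
fix a maximizer with the fewest labels. Let $D$ be the diameter of $P$, let
$L=\cconv(P)$, and let $f:\R^2\to\R^2$ be a $1$-Lipschitz map with
$f(p_i)=q_i$. The body $L$ also has diameter $D$, because disks of radius $D$
belong to $\S_2$.

By minimality, the $q_i$ are the distinct vertices of $\cconv(Q)$, and there
are at least three. Let $\gamma_i$ be the exterior angle of the polygon
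$\conv Q$ at $q_i$, so that $\sum\gamma_i=2\pi$. Let $2\beta_i^\pm$ be the
lengths of the two arcs of $\cconv(Q)$ ending at $q_i$. Then
$\gamma_i\ge\beta_i^++\beta_i^-$.

Near $Q$, the function $F$ is the sum of $\phi$ over the sides. Its gradient
in $q_i$ is $S_i=e_i^+/\cos\beta_i^++e_i^-/\cos\beta_i^-$, where $e_i^\pm$ are
the unit vectors pointing from the two neighbors to $q_i$. Thus
\begin{equation}\label{eq:load}
|S_i|\le2\sin(\gamma_i/2)+(\beta_i^+)^2+(\beta_i^-)^2\le2\gamma_i,
\qquad \sum_i(\beta_i^\pm)^2\le CD^2 .
\end{equation}
By convexity, every $Q'$ of diameter at most $1$ satisfies
\begin{equation}\label{eq:tangent}
F(Q')\ge F(Q)-\sum_i|S_i|\,|q_i'-q_i| .
\end{equation}

Let $\B$ be the set of labels with $p_i\in\partial L$, and let $\I$ be its
complement. For $i\in\B$ let $\alpha_i\in[0,\pi)$ be the exterior angle of $L$
at $p_i$. Denote by $\theta_0\le\theta_1$ the two smallest of the angles
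$\pi-\alpha_i$. Every $p_i$ is at distance at least $D/2$ from another point
of $P$, and $L$ contains the $c$-hull of the two. Hence $\theta_0\ge D/2$.

\begin{lem}\label{lem:inward}
For $i\in\B$ we have $\pi-\gamma_i\le C(\pi-\alpha_i)$. Moreover, let
$\lambda$ be an affine function, non-negative on $L$, and put
$\lambda_i=\lambda(p_i)$ and $M=\max_{i\in\B}\lambda_i/\cos(\alpha_i/2)$. Then
\begin{equation}\label{eq:star}
\sum_{i\in\I}\lambda_i\gamma_i\le\sum_i\lambda_i\gamma_i
-\int_{S^1}\lambda(x(u))\,du+CD^2\big(M+D|\nabla\lambda|\big),
\end{equation}
where $x(u)$ is the point of $L$ with outer normal $u$.
\end{lem}

\begin{proof}
First allow arbitrary weights $\lambda_i\ge0$, $i\in\B$, and define $M$ as
above. Let $n_i$ be the unit vector bisecting the normal cone of $L$ at $p_i$.
Move each $p_i$, $i\in\B$, with velocity
$\nu_i=-\lambda_in_i/\cos(\alpha_i/2)$, and keep the other points fixed. For
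small $t>0$ the resulting configuration $P_t$ lies in $L$. So maximality and
\eqref{eq:tangent} give
\[ F(P_t)-F(P)\ge F(f(P_t))-F(Q)\ge-t\sum_{i\in\B}|S_i||\nu_i| . \]

Let $\dot h(u)$ be the right derivative at $t=0$ of $h_{\cconv(P_t)}(u)$. It
is the largest of the derivatives of the maximizing expressions in Lemma
\ref{lem:support}. If $u$ is interior to the normal cone at $p_i$, the only
maximizer is the point mass at $i$, and $\dot h(u)=\iprod{\nu_i}{u}$. The
integral over this cone is $-2\lambda_i\tan(\alpha_i/2)$.

The remaining directions form a set $\A$ of measure $F(P)\le\pi D$. For
$u\in\A$, any $p_i$ charged by a maximizer $\mu$ has the outer normal
$u_i=p_i-x(u)+u$. Since $|u_i-u|\le D$ and $\iprod{\nu_i}{u_i}\le-\lambda_i$,
we get $\iprod{\nu_i}{u}\le-\lambda_i+DM$. The derivative of $\Psi(v_\mu)$ is
at most $2DM$. Thus $\dot h(u)\le-\Lambda(u)+3DM$, for any $\Lambda(u)$ which
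is at most $\sum\mu_i\lambda_i$ for every maximizer. Integrating and using
\eqref{eq:load}, we obtain
\begin{equation}\label{eq:move}
\sum_{i\in\B}\lambda_i\frac{2\sin(\gamma_i/2)}{\cos(\alpha_i/2)}
\ge\sum_{i\in\B}2\lambda_i\tan\frac{\alpha_i}2+\int_\A\Lambda-CD^2M .
\end{equation}

With a single non-zero weight and $\Lambda=0$, this reads
$\sin(\gamma_i/2)\ge\sin(\alpha_i/2)-CD^2$. Hence
$(\pi-\gamma_i)^2\le C((\pi-\alpha_i)^2+D^2)$, and the first claim follows
from $\pi-\alpha_i\ge D/2$.

For affine $\lambda$, Lemma \ref{lem:support} allows
$\Lambda(u)=\lambda(x(u))-D^2|\nabla\lambda|$. By concavity of the sine,
\[
\frac{2\sin(\gamma_i/2)}{\cos(\alpha_i/2)}
\le\gamma_i+2\tan\frac{\alpha_i}2-\alpha_i .
\]
Substituting this in \eqref{eq:move} gives \eqref{eq:star}.
\end{proof}

We now prove three bounds for $V$. Which of them is useful depends on how many
of the angles $\theta_0,\theta_1$ are small.

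\subsection{No sharp corner}

\begin{prop}\label{prop:none}
$V\le CD^6/\theta_0^3$.
\end{prop}

\begin{proof}
Taking $\lambda=1$ in \eqref{eq:star} gives
$\Gamma:=\sum_{i\in\I}\gamma_i\le CD^2/\theta_0\le CD$. The vertices with
labels in $\B$ cut the boundary of $\conv Q$ into paths. Consider a path with
at least one inner vertex, and let $\Gamma'$ be its total turning. Each of its
sides ends at an inner vertex, so its $\phi$-length $l$ is at most $2\Gamma'$.
Its chord has length at least $(l-l^3)\cos\Gamma'\ge l-C\Gamma'^3$. Hence
deleting the labels in $\I$ decreases $F(Q)$ by at most $C\Gamma^3$. By Lemma
\ref{lem:tour}, what remains is at most $F(P)$.
\end{proof}

\subsection{One sharp corner}

\begin{prop}\label{prop:one}
If $\theta_0\le1$ then
$V\le C\theta_0D^2\big(\theta_0^{1/4}+D/\theta_1\big)$.
\end{prop}

\begin{proof}
Place the corner of angle $\theta_0$ at the origin, let $e$ be its inner unit
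bisector, and put $\lambda(x)=\iprod xe$. For $i\in\I$ there is a point of
$\partial L$ within distance $\theta_0\lambda_i$ of $p_i$. Move $p_i$ to this
point, and let $q_i$ follow by means of $f$. Lemma \ref{lem:tour} applies to
the new pair, so \eqref{eq:load} and \eqref{eq:tangent} give
\[ V\le2\theta_0\sum_{i\in\I}\lambda_i\gamma_i . \]
Since $\lambda$ vanishes at the sharpest corner, $M\le CD/\theta_1$. By
\eqref{eq:star} it remains to prove that
\begin{equation}\label{eq:goal}
R:=\sum_i\lambda_i\gamma_i-\int_{S^1}\lambda(x(u))\,du\le CD^2\theta_0^{1/4}.
\end{equation}

We first check that $Q$ is close to $P$. Let $D_1=\max_L\lambda$ and
$w=\theta_0D$, and consider the curve $\omega(s)=f(se)$, $0\le s\le D_1$. Each
$q_i$ is within $w$ of $\omega(\lambda_i)$. By \eqref{eq:crude} and $V>0$,
\[
2D_1-CD^3\le\per(\conv Q)\le D_1+|\omega(D_1)-\omega(0)|+2\pi w .
\]
So the chord of $\omega$ has length at least $D_1-Cw$. After a rigid motion of
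$Q$, this chord starts at the origin and points in direction $e$. Then
$|\omega(s)|\le s$ and $\iprod{\omega(s)}{e}\ge s-Cw$, which imply
$|\omega(s)-se|\le C\sqrt{wD}$. Consequently, with $\eta=CD\sqrt{\theta_0}$,
\[ |q_i-p_i|\le\eta\quad\text{for all }i,\qquad
   |h_Q-h_L|\le\eta\quad\text{on }S^1 . \]

Let $i(u)$ be the label which maximizes $\iprod{q_i}{u}$; it is unique for
almost every $u$. Put $\zeta(u)=\iprod{p_{i(u)}-q_{i(u)}}{e}$. For
$0<\tau\le1/2$, Theorem \ref{thm:CH} with radii $\tau\lambda_i$ gives
\[
\int_{S^1}\max_i\big(\iprod{q_i}{u}+\tau\lambda_i\big)\,du
\le\int_{S^1}h_L(u+\tau e)\,du .
\]
Choosing the label $i(u+\tau e)$ on the left, we get
\begin{equation}\label{eq:shift}
\varphi(\tau)+\tau\int_{S^1}\zeta(u+\tau e)\,du\le0,\qquad
\varphi(\tau):=\int_{S^1}(h_Q-h_L)(u+\tau e)\,du .
\end{equation}
The map $u\mapsto(u+\tau e)/|u+\tau e|$ is a diffeomorphism of $S^1$, smooth
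in $\tau$. By homogeneity, the two integrals in \eqref{eq:shift} are integrals
of $h_Q-h_L$ and of $\zeta$ against fixed smooth kernels. Both functions are
bounded by $\eta$ on $S^1$, so
\[
\varphi(0)+\tau\Big(\varphi'(0)+\int_{S^1}\zeta\Big)\le C\tau^2\eta .
\]
Here $\varphi'(0)=\int\iprod{q_{i(u)}-x(u)}{e}\,du$, so the expression in
parentheses equals $R$. Also $\varphi(0)=\per(\conv Q)-F(P)\ge-CD^3$. Thus
$R\le CD^3/\tau+C\tau\eta$. The choice $\tau=D\theta_0^{-1/4}\le CD^{3/4}$
proves \eqref{eq:goal}.
\end{proof}

\subsection{Two sharp corners}

\begin{prop}\label{prop:two}
If $\theta_1\le c$ then $V\le C\theta_1^4D$.
\end{prop}

\begin{proof}
The body $L$ has interior angle at most $\theta_1$ at two points $p_j,p_k$. By
Lemma \ref{lem:inward}, the polygon $\conv Q$ has interior angle at most
$C\theta_1$ at $q_j$ and $q_k$. Since $D\le2\theta_1$, both configurations are
$C\theta_1$-flat with respect to these two labels. Apply Proposition
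\ref{prop:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling take $r=1$. Both perimeters are at most $2\pi$, so we may assume
that the given centers have a sufficiently small diameter $\delta$. It then
suffices to show that a positive maximum $V$ is at most $CD^{3+1/7}$, where
$D\le\delta$ is the diameter of the maximizer.

If $\theta_0\ge D^{19/20}$, Proposition \ref{prop:none} gives
$V\le CD^{3+3/20}$. If $\theta_0<D^{19/20}$ and $\theta_1\ge D^{3/4}$,
Proposition \ref{prop:one} gives $V\le CD^{3+3/16}$. If $\theta_1<D^{3/4}$,
Proposition \ref{prop:two} gives $V\le CD^4$. All three exponents exceed
$3+1/7$, and no constant depends on $N$.
\end{proof}

\begin{rem}
Convexity gives $F(Q)\le tF(Q/t)$ for $0<t\le1$, and $F(P)\ge2D$. So
Alexander's inequality holds with no error for contractions whose Lipschitz
constant is at most $1-C(D/r)^{15/7}$. We do not expect the exponent to be
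optimal. The obstacle to removing the error altogether is that Lemma
\ref{lem:lps} relies on the energy being quadratic, and we know of no
substitute for it in the case of arc length.
\end{rem}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Write $p_i=(s_i,y_i)$ and $q_i=(t_i,z_i)$, with $p_n=(d,0)$ and $q_n=(d',0)$.
Put $x_i=(s_i+t_i)/2$ and $\ell=(d+d')/2$. By continuity we may assume
$0=x_0<\dots<x_n=\ell$. Indeed, discard repeated points of $P$, shrink $Q$
slightly so that the contraction becomes strict, perturb the inner $s_i$, and
relabel. This at most doubles $\eps$.

The unit disk centered at $(2\eps,-\sqrt{1-4\eps^2})$ passes through the
origin and contains $P$. By symmetry, the upper and lower boundaries of
$\cconv(P)$ are graphs over $[0,d]$ which vanish at the ends and have slopes
at most $3\eps$. The same holds for $Q$, so $F(Q)\le2d'(1+5\eps^2)$. Since
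$F(P)\ge2d$, we may assume $d-d'\le5\eps^2d$. Comparing distances to the two
endpoints then gives $|s_i-t_i|\le6\eps^2d$. Note also that
$|y_i|,|z_i|\le2\eps\min(x_i,\ell-x_i)$.

Regard $y,z$ as elements of $W$. Let $g(x)=x(\ell-x)/2$, and define $J$ using
its values at the nodes. Let $H$ be the upper boundary of $\cconv(P)$, and let
$h=\widehat{y-g}+g$. Then $|h'|\le3\eps$ and $\int h'^2=J(y)+\ell^3/12$. For
$|\sigma|\le3\eps$, Lemma \ref{lem:support} and the definition of $h$ give
\begin{align*}
G_H(\sigma):=\max_s(H(s)+\sigma s)
&=\max_\mu\big\{\bar y_\mu+\sigma\bar s_\mu+\sqrt{1+\sigma^2}\,\Psi(v_\mu)\big\},\\
G_h(\sigma):=\max_x(h(x)+\sigma x)
&=\max_\mu\Big\{\bar y_\mu+\sigma\bar x_\mu
+\tfrac12\sum\mu_i(x_i-\bar x_\mu)^2\Big\}.
\end{align*}
The expressions in braces differ by $O(\eps^3d)$, uniformly in $\mu$, because
$|s_i-x_i|\le3\eps^2d$, $|y_i|\le\eps d$ and $d\le\eps$. Now
$G_H(\sigma)=\int(H'+\sigma)_+$, and therefore
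\[
\frac12\int H'^2=\int_{-3\eps}^{3\eps}\big(G_H(\sigma)-d\,\sigma_+\big)\,d\sigma .
\]
The same identity holds for $h$, with $\ell$ in place of $d$. Hence
$\int H'^2=\int h'^2+O(\eps^4d)$. The graph of $H$ has length
$d+\frac12\int H'^2+O(\eps^4d)$. Treating the lower boundary, and then $Q$, in
the same way, we obtain
\[
F(Q)-F(P)=-2(d-d')+\tfrac12\big(J(z)+J(-z)-J(y)-J(-y)\big)+O(\eps^4d).
\]
By Theorem \ref{thm:flat} this is at most $-2(d-d')-\Xi+O(\eps^4d)$.

Finally, the contraction inequality for two labels reads
\[ 2\,\Delta x\,\Delta(s-t)+(\Delta y)^2-(\Delta z)^2\ge0 . \]
Divide by $\Delta x$ and sum over consecutive nodes of $Z\cup\{0,n\}$. This
gives $2(d-d')+E_Z(y)-E_Z(z)\ge0$ for every $Z$. Thus $\Xi\ge-2(d-d')$, which
completes the proof.
\end{proof}

\end{document}
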